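\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\n}{{\mathbb N}}
\newcommand{\cA}{{\cal{A}}}
\newcommand{\cL}{{\cal{L}}}
\newcommand{\cC}{{\cal{C}}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newtheorem{defi}{Definition}

\title{Invariant multinorms of linear systems on graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cicone, Guglielmi, and Protasov proved that an irreducible linear system on a multigraph
has an invariant (Barabanov) multinorm. We give a short proof of this theorem, which is also
a proof of Barabanov's classical theorem. One explicit formula produces a nonzero invariant
seminorm for an arbitrary system, and irreducibility is needed only to see that its kernel is trivial.
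The argument uses no preliminary bound on the growth of products, no compactness, and no fixed point theorem.
Non-defectivity, the factorization formula for the joint spectral radius, and the improved
Berger--Wang formula follow as corollaries. Compact families and positive systems are also covered.

\begin{flushright}
\noindent \textbf{AMS 2010} {\em subject classification 15A60, 37B25}
\end{flushright}
\end{abstract}

\section{Introduction}\label{s-intro}

A finite family $\cA$ of $d\times d$ matrices generates the linear switching system
$x_k = A(k)\,x_{k-1}$, where the matrix $A(k)\in\cA$ is chosen freely at every step.
The fastest exponential growth of its trajectories is measured by the {\em joint spectral radius}~$\rho$
of Rota and Strang~\cite{RS60}. Barabanov~\cite{B1} showed that if the matrices have no common
nontrivial invariant subspace, then some norm $f$ in $\re^d$ satisfies
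$$
\max_{A\in\cA}\, f(Ax)\ =\ \rho\, f(x)\, ,\qquad x\in\re^d .
$$
Cicone, Guglielmi, and Protasov~\cite{CGP} extended this theory to systems on multigraphs, where each vertex
carries its own space and each edge carries a linear operator. Their main existence theorem~\cite[Theorem~3]{CGP}
states that every irreducible system has an invariant multinorm, i.e., a collection of norms, one for each
vertex, satisfying the same equation.

The usual proof~\cite{W, CGP, Br} has three stages. One shows that $\rho>0$, then that products of length $k$
have norms at most $C\rho^k$ ({\em non-defectivity}), and finally that the upper limit of
$\rho^{-k}\max\|A(k)\cdots A(1)x\|$ is a norm. Each stage appeals to irreducibility, and most of the work is in the second.
In~\cite{CGP} it is done by an alternative for open covers of the unit spheres.
The shortest version known to us, written by Breuillard~\cite[Section~2]{Br} for one complex space,
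relies on Burnside's theorem on matrix algebras and on an estimate of traces. Another approach goes through the invariant convex bodies of
Dranishnikov, Konyagin, and Protasov~\cite{P96}, whose polars are unit balls of Barabanov norms for the transposed family~\cite{PW, K}.
One can also apply Schauder's fixed point theorem to a compact convex set of normalized seminorms.

The aim of this paper is to replace these arguments by one formula. Writing $\Pi_\alpha$ for the product of
operators along a path $\alpha$ of length $|\alpha|$, we put
\begin{equation}\label{formula}
f(x)\ =\ \limsup_{\lambda\to\rho+}\ \
\frac{\sup_{\alpha}\ (|\alpha|+1)\,\lambda^{-|\alpha|}\,\|\Pi_\alpha x\|}
{\sup_{\alpha}\ (|\alpha|+1)\,\lambda^{-|\alpha|}\,\|\Pi_\alpha\|}\ .
\end{equation}
The denominator makes $f$ finite and nonzero, however fast the products grow. The weight $|\alpha|+1$ makes
short paths negligible, and it hardly changes when a long path is extended by one edge. These two properties give the
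invariance. We proceed as follows.
\smallskip

1. After the definitions (Section~\ref{s-constr}) we prove that~(\ref{formula}) is a nonzero invariant seminorm for
every system, and a multinorm for an irreducible one (Section~\ref{s-norms}). The only facts used are the existence of the
limit defining $\rho$ and elementary properties of suprema and upper limits.
\smallskip

2. We deduce non-defectivity, which is now a consequence of the theorem and not a step in its proof. Since the
seminorm exists for reducible systems too, we also get short proofs of two other theorems of~\cite{CGP} (Section~\ref{s-corol}).
\smallskip

3. We check that the same formula serves compact families, complex spaces, and positive systems (Section~\ref{s-special}).
\smallskip

The ingredients of~(\ref{formula}) have a history. Without the weight, the numerator is the Rota--Strang norm~\cite{RS60},
\cite[Proposition~1]{CGP}. Normalizing a resolvent and letting $\lambda$ tend to the spectral radius is classical in the
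Perron--Frobenius theory. Forcing divergence at the critical value by a slowly growing weight is a device of Patterson~\cite{Pat}.
The closest work is that of M\"uller and Peperko~\cite[Theorem~3.6]{MP}, who construct approximate eigenvectors of
supremum-preserving maps as weighted suprema of iterates. They treat bounded and unbounded iterates separately, with weights
supplied by a special lemma in the bounded case. Their theorem, together with the Arzel\`a--Ascoli theorem, would also give a nonzero invariant seminorm.
The remark that the kernel of such a seminorm is invariant is standard.
What we have not found in the literature is the formula~(\ref{formula}), with one fixed weight for all cases, and the direct proof it provides.
\smallskip

Throughout the paper the maximum over the empty set is zero, and inequalities between functions are pointwise.
Results of~\cite{CGP} are numbered as in the arXiv version of July 2016. None of them is used in our proofs.

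\section{The general construction}\label{s-constr}

Let $G$ be a directed multigraph with vertices $1,\ldots,n$. The vertex $i$ carries a finite-dimensional real space $L_i$.
Some of these spaces, but not all, may be zero. The edges from $i$ to $j$ form a finite, possibly empty, family $\cA_{ji}$
of linear operators $L_i\to L_j$. With $\cL=\{L_i\}$ and $\cA=\cup_{i,j}\cA_{ji}$, the triplet $\xi=(G,\cL,\cA)$ is called a {\em system}.
We do not assume that $G$ is strongly connected. For a path $\alpha$ with $|\alpha|$ edges, $\Pi_\alpha$ is the composition of the operators along it.
Each vertex has an empty path, whose product is the identity. A {\em trajectory} is the sequence of successive images of a point along an infinite path.

\begin{defi}\label{d10}
A collection of subspaces $L_i'\subset L_i$ is invariant if $AL_i'\subset L_j'$ for all $i,j$ and all $A\in\cA_{ji}$.
The system is irreducible if the only invariant collections are the zero one and $\cL$ itself.
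\end{defi}

A {\em multinorm} ({\em multiseminorm}) is a function on the disjoint union of the spaces $L_i$ whose restriction to each of them is a norm (seminorm).
Fix a basis in every $L_i$, denote by $E$ the finite set of all the basis vectors, and let $\|x\|$ be the sum of the moduli of the coordinates of $x$.
By the triangle inequality, every multiseminorm $f$ satisfies
\begin{equation}\label{basis}
f(x)\ \le\ \|x\|\,\max_{e\in E} f(e)\, .
\end{equation}
In particular, the norm of an operator is the largest norm of the image of a basis vector.

The numbers $a_k=\max_{|\alpha|=k}\|\Pi_\alpha\|$ satisfy $a_0=1$ and $a_{k+l}\le a_ka_l$. Hence, by Fekete's lemma on
submultiplicative sequences, the {\em joint spectral radius} $\rho=\rho(\xi)$ is well defined by
\begin{equation}\label{jsr}
\rho\ =\ \lim_{k\to\infty}a_k^{1/k}\, ,\qquad\mbox{and}\qquad a_k\ \ge\ \rho^k\quad\mbox{for all}\ k\, .
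\end{equation}
It does not depend on the choice of norms in the spaces $L_i$. For a multiseminorm $f$, we write
$$
Tf(x)\ =\ \max_{A\in\cA_{ji},\ j=1,\ldots,n} f(Ax)\, ,\qquad x\in L_i\, .
$$

\begin{defi}\label{d20}
A multinorm or a multiseminorm $f$ is invariant if $\,Tf=\rho f$.
\end{defi}

\section{Invariant multinorms}\label{s-norms}

The second assertion below is~\cite[Theorem~3]{CGP}. For $n=1$ it is Barabanov's theorem.

\begin{theorem}\label{th10}
For every system, formula~(\ref{formula}) defines an invariant multiseminorm~$f$ with $\max_{e\in E}f(e)=1$.
If the system is irreducible, then $f$ is an invariant multinorm.
\end{theorem}
{\tt Proof.} For $x\in L_i$, let $u_k(x)$ be the maximum of $\|\Pi_\alpha x\|$ over the paths of length $k$ starting at~$i$.
These are multiseminorms with $Tu_k=u_{k+1}$ and $\max_{e\in E}u_k(e)=a_k$. For $\lambda>\rho$, the numerator and the denominator in~(\ref{formula}) are
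$$
F_\lambda\ =\ \sup_{k\ge0}\,(k+1)\lambda^{-k}u_k\, ,\qquad
M_\lambda\ =\ \sup_{k\ge0}\,(k+1)\lambda^{-k}a_k\ =\ \max_{e\in E}F_\lambda(e)\, .
$$
By~(\ref{jsr}) we have $1\le M_\lambda<\infty$, and by~(\ref{basis}) we have $F_\lambda/M_\lambda\le\|\cdot\|$.
So $f=\limsup_{\lambda\to\rho+}F_\lambda/M_\lambda$ is finite, and it is a multiseminorm as an upper limit of multiseminorms.
An upper limit commutes with a maximum over a finite set, hence
\begin{equation}\label{commute}
\max_{e\in E}f(e)\ =\ 1\qquad\mbox{and}\qquad Tf\ =\ \limsup_{\lambda\to\rho+}\ TF_\lambda/M_\lambda\, .
\end{equation}

Since $T$ commutes with suprema and $Tu_k=u_{k+1}$, a shift of the index gives
\begin{equation}\label{shift}
\lambda^{-1}\,TF_\lambda\ =\ \sup_{k\ge0}\ k\,\lambda^{-k}u_k\, .
\end{equation}
This is $F_\lambda$ with $k$ in place of $k+1$. Thus $TF_\lambda\le\lambda F_\lambda$, and so $Tf\le\rho f$.
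For $\rho=0$ this is already an equality.

Let $\rho>0$. By~(\ref{jsr}), $M_\lambda\ge(k+1)(\rho/\lambda)^k$ for every $k$, so $M_\lambda\to\infty$ as $\lambda\to\rho+$.
Fix $x$ and $N\in\n$. The terms of $F_\lambda(x)$ with $k<N$ do not exceed the number $C=\max_{k<N}(k+1)\rho^{-k}u_k(x)$, which is independent of~$\lambda$.
For $k\ge N$ we have $k+1\le(1+\frac1N)\,k$. Therefore, by~(\ref{shift}),
$$
F_\lambda(x)\ \le\ C\ +\ \Bigl(1+\frac1N\Bigr)\,\lambda^{-1}\,TF_\lambda(x)\, .
$$
Dividing by $M_\lambda$ and taking the upper limit, we get $\rho f(x)\le(1+\frac1N)\,Tf(x)$. Since $N$ is arbitrary, $Tf=\rho f$.

Finally, the kernels $K_i=\{x\in L_i \mid f(x)=0\}$ form an invariant collection, because $f(Ax)\le\rho f(x)$ for $A\in\cA_{ji}$, $x\in L_i$.
This collection is not $\cL$, because $f\not\equiv0$. If the system is irreducible, then all $K_i$ are zero, and $f$ is a multinorm.

{\hfill $\Box$}
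\medskip

The following example shows the roles of the weight and of the denominator. In both parts $G$ has one vertex, the space is $\re^2$, and $\rho=1$.

\begin{ex}\label{ex10}
{\em The operators $A_1(s,t)=(s,0)$ and $A_2(s,t)=(t/2,\,s/2)$ form an irreducible system with $a_k=1$ for all $k$.
Without the weight, formula~(\ref{formula}) returns the initial norm $u_0=|s|+|t|$, which is not invariant, since $Tu_0(0,1)=1/2$.
With the weight, it returns the invariant norm $\max\{|s|,|t|/2\}$, which equals $u_k$ for all $k\ge2$.

For the Jordan block $A(s,t)=(s+t,\,t)$, we have $u_k=|s+kt|+|t|$. The usual expression $\limsup_k u_k$ is infinite whenever $t\ne0$,
while~(\ref{formula}) gives the invariant seminorm~$|t|$.}
\end{ex}

\section{Three corollaries}\label{s-corol}

In this section $f$ is the multiseminorm from Theorem~\ref{th10}. Note that $f\le\|\cdot\|$.

\subsection{Growth of trajectories}

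The first corollary contains~\cite[Theorem~1 and Proposition~3]{CGP}. A system is {\em stable} if all its trajectories tend to zero.

\begin{cor}\label{c10}
For an irreducible system, there is a constant $C$ such that $a_k\le C\rho^k$ for all $k\ge 1$. In particular, $\rho>0$ unless all its operators are zero.
Every system with $\rho>0$ has a trajectory with $\|x_k\|\ge f(x_k)=\rho^k$ for all $k$. A system is stable if and only if $\rho<1$.
\end{cor}
{\tt Proof.} We have $f(\Pi_\alpha x)\le\rho^{|\alpha|}f(x)$. In the irreducible case $f$ is equivalent to $\|\cdot\|$, which gives the bound on $a_k$.
If $\rho>0$, start at a point $x_0$ with $f(x_0)=1$ and always follow an edge attaining the maximum in $Tf(x_k)=\rho f(x_k)>0$.
This gives the required trajectory, which does not tend to zero if $\rho\ge1$. If $\rho<1$, then $a_k\to0$ and the system is stable.

{\hfill $\Box$}

\subsection{Factorization of reducible systems}

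Let $\{L_i'\}$ be an invariant collection, different from zero and from $\cL$. The operators of $\xi$ induce a system $\xi'$ on the
subspaces $L_i'$ and a system $\xi''$ on the quotients $L_i/L_i'$. These are the two diagonal blocks of the triangular form in~\cite[Theorem~2]{CGP}.

\begin{cor}\label{c20}
We have $\,\rho(\xi)=\max\{\rho(\xi'),\rho(\xi'')\}$.
\end{cor}
{\tt Proof.} Passing to subspaces or to quotients does not increase operator norms, so $\rho(\xi)$ is at least the right hand side.
For the converse, observe that if some system has a nonzero multiseminorm $g$ with $Tg=\mu g$, then its joint spectral radius is at least~$\mu$.
Indeed, $\mu^kg(x)=\max_{|\alpha|=k}g(\Pi_\alpha x)\le a_k\|x\|\max_{e\in E}g(e)$ for all $k$.
If $f$ does not vanish identically on the subspaces $L_i'$, apply this with $\mu=\rho(\xi)$ to its restriction, and get $\rho(\xi')\ge\rho(\xi)$.
Otherwise $f$ descends to the quotients, and $\rho(\xi'')\ge\rho(\xi)$.

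{\hfill $\Box$}

\subsection{The improved Berger--Wang formula}

Let $\cC(G)$ be the set of closed paths, and let $\rho(\Pi)$ denote the spectral radius of an operator~$\Pi$. The next statement is~\cite[Theorem~4]{CGP}.
We use the recurrence argument of Elsner~\cite{E95}, as is done there, but we do not need to split the system into irreducible ones.

\begin{cor}\label{c30}
For every system with $\rho>0$, we have
$$
\limsup_{k\to\infty}\ \rho^{-k}\max_{\alpha\in\cC(G),\ |\alpha|=k}\rho(\Pi_\alpha)\ =\ 1\, .
$$
\end{cor}
{\tt Proof.} Scale the operators so that $\rho=1$. For a closed path of length $k\ge1$, we have
$\rho(\Pi_\alpha)=\lim_l\|\Pi_\alpha^l\|^{1/l}\le\lim_l a_{kl}^{1/l}=1$.

Take a trajectory with $f(x_k)=1$ for all $k$. It visits some space $L_i$ infinitely often, and $f$ is a norm on $V=L_i/K_i$, where $K_i$ is the kernel of $f$ in $L_i$.
Choose times $k_1<k_2<\cdots$ of these visits so that $k_{s+1}-k_s\to\infty$ and the classes $y_s\in V$ of the points $x_{k_s}$ converge to a unit vector~$y$.
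The part $\alpha_s$ of the path between the times $k_s$ and $k_{s+1}$ is closed. Its product induces an operator $P_s$ on $V$ of norm at most one, and $P_sy_s=y_{s+1}$.
Any limit point $P$ of the sequence $P_s$ satisfies $Py=y$. The eigenvalues of $P_s$ are among those of $\Pi_{\alpha_s}$, and the spectral radius is continuous. Hence
$\limsup_s\rho(\Pi_{\alpha_s})\ge\rho(P)\ge1$.

{\hfill $\Box$}

\section{Generalizations and special cases}\label{s-special}

\subsection{Compact families and complex spaces}

Theorem~\ref{th10} remains true when the families $\cA_{ji}$ are compact. Their finiteness was used only for the second equality in~(\ref{commute}),
which is now verified as follows. Fix $x\in L_i$ and $\varepsilon>0$, and choose in each $\cA_{ji}$ a finite subfamily whose images of $x$ form an
$\varepsilon$-net in $\cA_{ji}\,x$. The seminorms $F_\lambda/M_\lambda$ and $f$ do not exceed $\|\cdot\|$, so they are $1$-Lipschitz on every $L_j$.
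Hence, passing to these subfamilies changes each side of the equality at $x$ by at most $\varepsilon$. For finite families the two sides coincide, and $\varepsilon$ is arbitrary.

The same argument covers bounded families, with maxima over edges and paths replaced by suprema. For complex spaces $L_i$, the proof needs no change.

\subsection{Positive systems}

Suppose all the operators have nonnegative matrices in the chosen bases. Such a system is {\em positively irreducible} if the only invariant collections
of coordinate subspaces are the zero one and~$\cL$. A multinorm $g$ is {\em monotone} if $g(x)\ge g(y)$ whenever $x\ge y\ge0$ coordinatewise.
We recover~\cite[Theorem~9]{CGP}.

\begin{theorem}\label{th20}
A positively irreducible system has a monotone multinorm $g$ such that $Tg(x)=\rho\,g(x)$ for all $x\ge0$.
\end{theorem}
{\tt Proof.} All the functions $u_k$ are monotone on nonnegative vectors, hence so is $f$. Let $E_0=\{e\in E\mid f(e)=0\}$. If $e\in E_0$, an edge $A$ leaves the vertex of $e$, and
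$Ae=\sum_{v\in E}c_v\,v$, then $0\le c_vf(v)\le f(Ae)\le\rho f(e)=0$. So only vectors from $E_0$ occur in $Ae$, and $E_0$ spans an invariant collection of coordinate subspaces.
Since $E_0\ne E$, the set $E_0$ is empty. Put $g(x)=f(|x|)$, where the modulus is taken coordinatewise. By the monotonicity of $f$ and its positivity on~$E$,
this is a monotone multinorm. It coincides with $f$ on nonnegative vectors, and the operators map such vectors to nonnegative ones. Hence $Tg(x)=\rho\,g(x)$ for $x\ge0$.

{\hfill $\Box$}

\begin{remark}\label{r10}
{\em The condition $x\ge0$ cannot be dropped. The $2\times2$ matrix of ones is positively irreducible and has $\rho=2$, but it maps $(1,-1)$ to zero.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{B1}
N.\,E.~Barabanov,
\newblock {\em Lyapunov indicator for discrete inclusions, I--III},
\newblock Autom. Remote Control, 49 (1988), no 2, 152--157.

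\bibitem{Br}
E.~Breuillard,
\newblock {\em On the joint spectral radius},
\newblock arXiv:2103.09089 (2021).

\bibitem{CGP}
A.~Cicone, N.~Guglielmi, and V.\,Yu.~Protasov,
\newblock {\em Linear dynamical systems on graphs},
\newblock arXiv:1607.00415 (2016). Published as {\em Linear switched dynamical systems on graphs},
Nonlinear Analysis: Hybrid Systems, 29 (2018), 165--186.

\bibitem{E95}
L.~Elsner,
\newblock {\em The generalized spectral-radius theorem: an analytic-geometric proof},
\newblock Linear Alg. Appl., 220 (1995), 151--159.

\bibitem{K}
V.~Kozyakin,
\newblock {\em Notes on simplifying the construction of Barabanov norms},
\newblock arXiv:2509.02230 (2025).

\bibitem{MP}
V.~M\"uller and A.~Peperko,
\newblock {\em On the Bonsall cone spectral radius and the approximate point spectrum},
\newblock arXiv:1612.01755 (2016).

\bibitem{Pat}
S.\,J.~Patterson,
\newblock {\em The limit set of a Fuchsian group},
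\newblock Acta Math., 136 (1976), 241--273.

\bibitem{PW}
E.~Plischke and F.~Wirth,
\newblock {\em Duality results for the joint spectral radius and transient behavior},
\newblock Linear Alg. Appl., 428 (2008), 2368--2384.

\bibitem{P96}
V.\,Yu.~Protasov,
\newblock {\em The joint spectral radius and invariant sets of linear operators},
\newblock Fundam. Prikl. Mat., 2 (1996), 205--231.

\bibitem{RS60}
G.\,C.~Rota and G.~Strang,
\newblock {\em A note on the joint spectral radius},
\newblock Kon. Nederl. Acad. Wet. Proc., 63 (1960), 379--381.

\bibitem{W}
F.~Wirth,
\newblock {\em The generalized spectral radius and extremal norms},
\newblock Linear Alg. Appl., 342 (2002), 17--40.

\end{thebibliography}
\end{document}
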